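\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\lk}{\mathtt{lk}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Legendrian cable links]{Legendrian cable links via the complement
of a Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ding and Geiges that a Legendrian
link in the tight $3$--sphere formed by an unknot and one of its cables is
determined by its oriented link type and the classical invariants of its
components. An auxiliary third component reduces the problem to one about
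curves in a single thickened torus. There it can be solved without first
finding out which values of the invariants occur.
\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Fraser~\cite{EF} proved that a Legendrian unknot in the
standard tight sphere $(S^3,\xi_0)$ is determined by its classical
invariants, the Thurston--Bennequin invariant $\tb$ and the rotation
number~$\rot$. Etnyre and Honda~\cite{EH} obtained the corresponding result
for torus knots, and Ding and Geiges~\cite{DG} for links made up of an unknot
and one of its cables. The proof in~\cite{DG} separates seven cases. It
finds the maximal $\tb$ of the cable, lists the rotation numbers at this
maximum, and compares the stabilisations of neighbours on the list, in
several places by adapting proofs from~\cite{EH}. Hopf links were treated
again in~\cite{GO}, and torus links in~\cite{DET}. Related classifications
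in other manifolds and for other companions can be found
in~\cite{CEM,CEMR,CDL,Zh}. We know of no other proof of the full theorem.

This note gives a proof with two cases, apart from the split link. It rests
on three observations.
\begin{itemize}
\item[(i)] Once the core of the complementary solid torus is added to each
link, the two cables to be compared lie in the same thickened torus~$M$. It
then makes no difference whether the cabling slope is integral, or on which
side of $-1$ it lies.
\item[(ii)] Destabilisation can be stated as a minimum principle that holds
in any thickened torus inside~$M$ (Lemma~\ref{lem:min}). Applied to $M$, it
produces the cables from which all others arise by stabilisation. Applied to
a basic slice, it produces the relations between them.
\item[(iii)] Any two of these cables satisfy a relation
$S_+^tK\sim S_-^tK'$ (Lemma~\ref{lem:rel}). This implies the theorem whatever
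their invariants are, so no list of rotation numbers and no explicit
realisation is needed.
\end{itemize}

The plan of destabilising and then comparing stabilisations is due to Etnyre
and Honda~\cite{EH}. So are the invariant called $e(T)$ below and the use of
ruling curves as common stabilisations; see also~\cite{EH05,CEM}. The
identification of Hopf link complements in Lemma~\ref{lem:hopf} is the
argument of \cite[Section~4, Case~2]{DG}, and shuffling is used in the last
case of that section. Legendrian divides are moved along pre-Lagrangian
surfaces in~\cite{EH,DET}; compare also~\cite{Gh}.

Our tools are convex surface theory~\cite{Gi91} and the Giroux--Honda
classification of tight thickened tori~\cite{Gi00,Ho}, in the form recalled
in Section~\ref{section:tori}. No result of~\cite{DG} is used, and the only
input concerning Legendrian torus knots is the inequality $\tb\leq pq$.

\section{Cable links in $S^3$}
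\label{section:links}

Links are ordered and oriented, and contactomorphisms preserve
coorientations. Let $L_1\subset S^3$ be an unknot with tubular
neighbourhood~$V_1$, and put $V_2=S^3\setminus\Int V_1$. On $\partial V_1$
let $\mu$ be the Seifert longitude of~$L_1$ (a meridian of~$V_2$), and
$\lambda$ the meridian of $V_1$ with $\lk(L_1,\lambda)=1$. If
$L_2\subset\partial V_1$ is a knot in the primitive class $p\mu+q\lambda$,
then $\LL=L_1\sqcup L_2$ is called a {\bf $(p,q)$--cable link}. The framing
that $\partial V_1$ gives to $L_2$ exceeds the Seifert framing by~$pq$.

\begin{thm}[Ding--Geiges]
\label{thm:main}
Let $\LL=L_1\sqcup L_2$ and $\LL'=L_1'\sqcup L_2'$ be Legendrian cable links
in $(S^3,\xi_0)$. They are Legendrian isotopic precisely when they have the
same oriented link type and satisfy $\tb(L_i)=\tb(L_i')$ and
$\rot(L_i)=\rot(L_i')$ for $i=1,2$.
\end{thm}

The proof occupies Section~\ref{section:proof}.

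\section{Convex tori in the complement of a Hopf link}
\label{section:tori}

Let $L_1\sqcup L_0$ be a Legendrian Hopf link with linking number~$1$. Write
$\tb(L_1)=-m$ and $\tb(L_0)=-n$, and assume $n\geq2$. Choose disjoint
standard neighbourhoods $N_1,N_0$ and set
\[ M=S^3\setminus\Int(N_1\cup N_0)\cong T^2\times[0,1]. \]
A \emph{torus} will always be a boundary-parallel torus in~$M$. The Seifert
longitudes $\mu$ of $L_1$ and $\lambda$ of $L_0$ form a basis for its
homology, and we normalise the intersection form by $\mu\cdot\lambda=1$. We
identify the rational slope $y/x$ with the primitive class $x\mu+y\lambda$,
$x>0$. Inequalities refer to slopes, while sums and products refer to
classes. Thus $u<v$ means $u\cdot v>0$.

The slope of a convex torus is that of its dividing curves. For
$\partial N_1$ it is $-m$, and for $\partial N_0$ it is $-1/n$. Between two
disjoint convex tori there are convex tori of all the slopes that one passes
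in turning from the first slope to the second, in a sense fixed by the
orientation \cite[Prop.~4.16]{Ho}. Slope $0$ cannot occur in~$M$, since it
would give an overtwisted disc in~$S^3$. Hence slopes increase weakly from
$\partial N_1$ to $\partial N_0$, and all thickened tori below are minimally
twisting.

Fix a primitive class $c=p\mu+q\lambda$ with $p\geq1$, and a class $d$ with
$c\cdot d=1$. By a {\bf cable} we mean a Legendrian knot $K$ of class $c$ on
a torus whose twisting $\tw(K)=\tb(K)-pq$ relative to that torus is at
most~$0$.

A convex torus in \emph{standard form} has circles of singularities, the
\emph{divides}, which alternate with the dividing curves, and it is ruled by
parallel Legendrian curves \cite[Section~3.2.1]{Ho}. We always take the
ruling curves in the class~$c$, except on tori of slope~$c$, where we take
them in the class~$d$. A torus in standard form with two dividing curves
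will be called {\bf simple}. A {\bf layer} is the region between two disjoint
simple tori. Its \emph{slopes} are the rational numbers in the closed
interval between the two boundary slopes. We choose $N_1$ and $N_0$ so that
$M$ is a layer.

For a simple torus $T$ of slope~$w$, let $K_T$ be a ruling curve or divide of
class~$c$. Define $e(T)\in H_1(M)$ by requiring $\gamma\cdot e(T)$ to be the
winding number of the ruling direction along a loop $\gamma\subset T$,
measured in a global trivialisation of~$\xi_0$. Then
\begin{equation}
\label{eqn:inv}
\tw(K_T)=-|c\cdot w|,\qquad \rot(K_T)=c\cdot e(T).
\end{equation}
The relative Euler class of the layer between $T$ and $T'$ is dual to
$e(T')-e(T)$; see \cite[Section~4.2]{Ho} and \cite[p.~88]{EH}. The ruling
direction on $\partial N_i$ extends over $N_i$ to a nowhere zero section of
$\xi_0$ tangent to~$L_i$, so
\begin{equation}
\label{eqn:ends}
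e(\partial N_1)=\rot(L_1)\,\lambda,\qquad e(\partial N_0)=-\rot(L_0)\,\mu.
\end{equation}

We shall use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Convexity.} A torus containing a cable $K$ can be made
convex by a $C^0$--small isotopy fixing~$K$. Then $K$ meets the dividing set
in $-2\,\tw(K)$ points. If this number is not minimal in the isotopy class,
$K$ destabilises near the torus. If it is minimal, Giroux flexibility lets us
take the torus in standard form, with $K$ a ruling curve or a divide. See
\cite{Ka}, \cite[Section~3]{Ho} and \cite[p.~85]{EH}.

\item[(F2)] \emph{Imbalance.} If cables $K,K'$ lie on disjoint tori and
$\tw(K)<\tw(K')$, then $K$ destabilises near an annulus joining it to~$K'$
\cite[Prop.~3.17]{Ho}.

\item[(F3)] \emph{Existence.} Suppose that two disjoint convex tori have
slopes $u\leq v$, and that at least one of them is simple. Then each rational
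number in $[u,v]$ is the slope of a simple torus strictly between them
\cite[Prop.~4.16 and the existence part of Thm.~2.2(1)]{Ho}.

\item[(F4)] \emph{Uniqueness.} Suppose that two layers, possibly belonging to
different Hopf links, have the same boundary slopes and the same relative
Euler class. Then any contactomorphism between the germs along corresponding
boundary tori that preserves $\mu$ and $\lambda$ extends over the layers. A
layer whose two boundary slopes coincide has relative Euler class zero. See
\cite[Props.~4.22 and~4.9]{Ho}. (The integer invariant in the latter
proposition can be changed at will by a diffeomorphism supported in the
interior.)

\item[(F5)] \emph{Basic slices.} A layer with boundary slopes $u<v$ and
$u\cdot v=1$ is a basic slice. It has a sign $\eps=\pm1$, which is inherited
by all the basic slices in any subdivision
\cite[Section~4.3 and Thm.~4.25]{Ho}. In our notation, if $T_u$ is the
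boundary torus of slope $u$ and $T$ is a simple torus of slope $w$ in the
slice, then
\[ e(T)=e(T_u)+\eps(w-u). \]

\item[(F6)] \emph{Shuffling.} If two adjacent basic slices have boundary
slopes $u<v<w$ with $v-u=w-v$, their signs can be exchanged by choosing the
middle torus anew \cite[Section~4.4.5]{Ho}.

\item[(F7)] \emph{Equal slopes.} Let $A\times S^1\subset M$, with $A$ an
annulus, be bounded by two tori of slope $c$ in standard form, with any
numbers of divides. Suppose that the divides are $S^1$--fibres, that the
ruling curves lie in the annuli $A\times\{\theta\}$, and that $\xi_0$ is
$S^1$--invariant near the boundary. After a change of the product structure
away from the boundary, $\xi_0$ is $S^1$--invariant on all of $A\times S^1$
\cite[Thm.~2.2(4) and Section~5.3]{Ho}.
\end{itemize}

\begin{rem}
The two divides on a boundary torus of a basic slice are Legendrian isotopic
in the slice. Indeed, up to coorientation, the slice is cut out of
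$\bigl(T^2\times\R,\ker(\cos z\,dy-\sin z\,dx)\bigr)$ by perturbations of two
level tori \cite[Section~4.3]{Ho}. Near either level there are coordinates,
with $x,y\in\R/2\pi\Z$, in which the contact structure is $\ker(dy-z\,dx)$.
The perturbed torus may be taken to be
$\{y=\tau-\sin\tau\cos\tau,\ z=\delta\sin\tau\}$. Its divides $\tau=0$ and
$\tau=\pi$ are joined inside the slice by Legendrian circles
$\{y=\mathrm{const},\ z=0\}$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}

The conditions are clearly necessary, so let $\LL$ and $\LL'$ satisfy them.
Being a $(p,q)$--cable link is a property of the link type, so one pair
$(p,q)$ serves for both links. Every contactomorphism of $(S^3,\xi_0)$ is
contact isotopic to the identity \cite[Cor.~2.4.3]{El}. It is therefore
enough to find one that takes $\LL$ to~$\LL'$.

In a tight contact manifold, topologically trivial Legendrian knots are
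determined by $\tb$ and $\rot$~\cite{EF}. If $q=0$, we apply this first to
$L_1,L_1'$ in $S^3$ and then to $L_2,L_2'$ in $S^3\setminus L_1$, and the
proof is complete. From now on $q\neq0$.

\begin{lem}
\label{lem:norm}
We may assume that $p\geq1$ and $\tb(L_2)\leq pq$.
\end{lem}

\begin{proof}
If $q=\pm1$, then $L_2$ is isotopic in $V_2$ to the core of $V_2$ whatever
the value of~$p$, so we may take $p=1$. Otherwise $p\neq0$, and we make $p$
positive by reversing $L_2$ and $L_2'$ if need be.

For $p,|q|\geq2$, every Legendrian $(p,q)$--torus knot has $\tb\leq pq$
\cite[Thm.~4.1]{EH}. For $p=1$, the link $L_1\sqcup-L_2$ bounds an annulus,
and Bennequin's inequality~\cite{Be} for this link gives
\begin{equation}
\label{eqn:benn}
\tb(L_1)+\tb(L_2)-2q\leq0.
\end{equation}
So one component has $\tb\leq q$. The annulus also shows that
$L_2\sqcup L_1$ is again a $(1,q)$--cable link. Hence we may number the
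components of both links so that the second one has $\tb\leq q$.
\end{proof}

\begin{lem}
\label{lem:hopf}
We may assume further that $L_1=L_1'$, and that $L_2$ and $L_2'$ are cables
in the interior of the complement $M$ of a Legendrian Hopf link
$L_1\sqcup L_0$ with $n=-\tb(L_0)>p$.
\end{lem}

\begin{proof}
Let $L_0$ be a Legendrian core of~$V_2$, oriented like~$\lambda$, and choose
$L_0'$ in the same way for~$\LL'$. Since $\tb+\rot$ is always odd, we can
stabilise $L_0$ and $L_0'$ until their invariants agree and $n>p$. Then $L_2$
and $L_2'$ are cables in the respective complements $M$ and~$M'$.

For $i=0,1$ choose a contactomorphism $(N_i,L_i)\to(N_i',L_i')$ of small
standard neighbourhoods. It preserves $\mu$ and $\lambda$ because
$\tb(L_i)=\tb(L_i')$. The layers $M$ and $M'$ have the same boundary slopes
and, by~\eqref{eqn:ends}, the same relative Euler class. By (F4) the two maps
extend to a contactomorphism of~$S^3$. Replace $\LL'$ by its preimage.
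\end{proof}

Write $K\sim K'$ if some contactomorphism of $M$ that is the identity near
$\partial M$ takes $K$ to~$K'$. Legendrian isotopic knots in $\Int M$ are
equivalent in this sense, and equivalent knots have the same invariants. The
stabilisations $S_\pm$, which lower $\tb$ by $1$ and change $\rot$ by $\pm1$,
are commuting operations on equivalence classes. We have to show that
$L_2\sim L_2'$.

\begin{lem}
\label{lem:tori}
If simple tori $T,T'\subset\Int M$ have the same slope and $e(T)=e(T')$,
then $K_T\sim K_{T'}$, for every choice of these curves.
\end{lem}

\begin{proof}
The two tori have the same characteristic foliation, so there is a
contactomorphism between neighbourhoods of them that preserves $\mu$
and~$\lambda$. By (F4), applied on either side of~$T$, it extends to a
contactomorphism of $M$ equal to the identity near~$\partial M$.

It remains to see that all choices of $K_{T'}$ are Legendrian isotopic. For
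ruling curves this is clear. If $T'$ has slope~$c$, then $c<-1/n$ because
$n>p$. So $T'$ is a boundary torus of a basic slice by (F3), and the remark
in Section~\ref{section:tori} applies.
\end{proof}

The next lemma is the minimum principle. In its statement the number of
stabilisations may be zero.

\begin{lem}
\label{lem:min}
Let $Y\subset M$ be a layer. Every cable in $\Int Y$ is Legendrian isotopic
there to an iterated stabilisation of~$K_T$, for some simple torus
$T\subset\Int Y$ whose slope $w$ minimises $|c\cdot w|$ among the slopes
of~$Y$.
\end{lem}

\begin{proof}
Destabilise the cable in $\Int Y$ until its twisting is zero or no further
destabilisation is possible, and call the result~$K$. By (F1), in either case
$K$ is a ruling curve or divide of a torus $T$ in standard form. If $T$ has
$2k$ dividing curves of slope~$w$, then $\tw(K)=-k|c\cdot w|$.

Suppose that $\tw(K)<0$. By (F3), each slope $w'$ of $Y$ is the slope of a
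simple torus in $\Int Y$ disjoint from~$T$. Since $K$ does not destabilise,
(F2) gives $k|c\cdot w|\leq|c\cdot w'|$. Hence $w$ is a minimiser, and the
choice $w'=w$ shows that $k=1$.

Suppose that $\tw(K)=0$. Then $w=c$ is a minimiser, but $T$ need not be
simple. By (F3) there are simple tori $T_-,T_+\subset\Int Y$ of slope~$c$,
one on each side of~$T$. Write the layer between them as $A\times S^1$, so
that the hypotheses of (F7) hold along $T_-$, $T$ and~$T_+$; the local model
for a torus in standard form permits this. By (F7), applied on either side
of~$T$, we may take $\xi_0$ to be $S^1$--invariant on $A\times S^1$.

The Legendrian fibres are then those over the dividing set $\Gamma$ of the
convex annulus $A\times\{\theta\}$, and $K$ is one of them. The set $\Gamma$
has no closed component. A contractible one would contradict tightness, by
Giroux's criterion \cite[Thm.~3.5]{Ho}. Over an essential one there would be
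a linearly foliated torus, and near it convex tori of slopes other than~$c$.
So we can follow an arc of $\Gamma$ to~$\partial A$. This moves $K$ through
Legendrian fibres to a divide of $T_-$ or~$T_+$.
\end{proof}

Let $v_0,\ldots,v_\ell$, where $\ell=m+n-2$, be the slopes
\[ -m,\ \ldots,\ -2,\ -1,\ -\tfrac12,\ \ldots,\ -\tfrac1n. \]
A {\bf chain} is a sequence of disjoint simple tori
$T_0,\ldots,T_\ell\subset\Int M$ with these slopes. The layer between
$T_{i-1}$ and $T_i$ is a basic slice, whose sign we denote by~$\eps_i$. By
(F3), every simple torus in $\Int M$ is a member of a chain or lies in a
slice of one.

The difference $v_i-v_{i-1}$ equals $\lambda$ for $i<m$ and $\mu$ for
$i\geq m$. We divide the signs into two {\bf blocks} accordingly. By (F4) and
(F5),
\[ e(T_0)=e(\partial N_1),\qquad
   e(T_i)=e(T_{i-1})+\eps_i(v_i-v_{i-1}),\qquad
   e(T_\ell)=e(\partial N_0). \]
Since $\lambda$ and $\mu$ are independent, \emph{the number of plus signs in
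each block is the same for all chains}.

\medskip

{\bf Case 1:} $c$ is not a slope of~$M$. As $n>p$, this means that $q>0$ or
$q<-mp$. A slope of $M$ has the form $w=x\mu-y\lambda$ with $x\geq1$ and
$1\leq y\leq mx$, and
\[ |c\cdot w|=
\begin{cases}
qx+py & \text{if } q>0,\\
(|q|-mp)x+p(mx-y) & \text{if } q<-mp.
\end{cases} \]
So there is exactly one minimiser, namely $v_{m-1}=-1$ in the first instance
and $v_0=-m$ in the second. Neither $e(T_{m-1})$ nor $e(T_0)$ depends on the
chain. By Lemmas \ref{lem:tori} and~\ref{lem:min}, $L_2$ and $L_2'$ are
equivalent to stabilisations of one and the same cable. The invariants
determine how many stabilisations of each sign occur, so $L_2\sim L_2'$.

\medskip

{\bf Case 2:} $c$ is a slope of~$M$. Fix the index $i$ with
$u:=v_{i-1}\leq c<v_i=:v$. Given a chain, let $j$ be the number of plus signs
that precede $\eps_i$ in its block, and let $j'$ be the same count with
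$\eps_i$ included. Call $h=j+j'$ the {\bf height} of the chain. Then
\begin{itemize}
\item $\eps_i=+1$ if and only if $h$ is odd;
\item $e(T_{i-1})$ depends only on $j=\lfloor h/2\rfloor$;
\item $e(T_i)$ depends only on $j'=\lceil h/2\rceil$.
\end{itemize}
By (F5), a simple torus $T$ of slope $c$ in the $i$th slice satisfies
\begin{equation}
\label{eqn:slice}
e(T)=e(T_{i-1})+\eps_i(c-u)=e(T_i)-\eps_i(v-c).
\end{equation}
By Lemma~\ref{lem:tori}, the equivalence class of $K_T$ therefore depends
only on~$h$. We denote it by~$K_h$.

\begin{lem}
\label{lem:rel}
If $h\leq h'$ are heights of chains, then $S_+^tK_h\sim S_-^tK_{h'}$ for some
$t\geq0$.
\end{lem}

\begin{proof}
The sign sequences of two chains are related by exchanges of adjacent signs
within blocks. Each exchange is realised by chains, by (F6), and alters the
height by at most~$1$. So every integer between $h$ and $h'$ is a height.
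Since stabilisations commute, relations of the stated form can be composed,
and their exponents add. Thus we may assume that $h'=h+1$.

Put $a=u\cdot c\geq0$ and $b=c\cdot v>0$. Consider any chain, of height~$g$
say. Push $K_{T_{i-1}}$ and $K_{T_i}$ into its $i$th slice and apply
Lemma~\ref{lem:min} to this slice. Since $c$ is one of its slopes, both
curves are equivalent to stabilisations of~$K_g$. By \eqref{eqn:inv} their
twisting numbers are $-a$ and~$-b$. By \eqref{eqn:inv}
and~\eqref{eqn:slice}, their rotation numbers are $\rot(K_g)-\eps_ia$ and
$\rot(K_g)+\eps_ib$. For each curve, then, all the stabilisations have the
same sign:
\[ K_{T_{i-1}}\sim S_{-\eps_i}^aK_g,\qquad K_{T_i}\sim S_{\eps_i}^bK_g. \]

Now compare chains of heights $h$ and $h+1$, using Lemma~\ref{lem:tori}. If
$h$ is even, they have the same $e(T_{i-1})$, whence
$S_+^aK_h\sim S_-^aK_{h+1}$. If $h$ is odd, they have the same $e(T_i)$,
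whence $S_+^bK_h\sim S_-^bK_{h+1}$.
\end{proof}

Lemma~\ref{lem:min}, applied to~$M$, gives $L_2\sim S_+^rS_-^sK_h$ and
$L_2'\sim S_+^{r'}S_-^{s'}K_{h'}$, where by symmetry we may take $h\leq h'$.
With $t$ as in Lemma~\ref{lem:rel}, we have $\tb(K_{h'})=\tb(K_h)$ and
$\rot(K_{h'})=\rot(K_h)+2t$. Since $L_2$ and $L_2'$ have the same invariants,
\[ r+s=r'+s'\quad\text{and}\quad r-s=r'-s'+2t. \]
Hence $r=r'+t$ and $s'=s+t$, and so
\[ L_2\sim S_+^{r'}S_-^s\bigl(S_+^tK_h\bigr)
      \sim S_+^{r'}S_-^s\bigl(S_-^tK_{h'}\bigr)\sim L_2'. \]
This proves Theorem~\ref{thm:main}.\hfill\qed

\begin{rem}
The range of the invariants played no part in the proof, but it can now be
read off from \eqref{eqn:inv} and~\eqref{eqn:ends}. Keep the normalisation of
Lemma~\ref{lem:norm}. The signs in the two blocks add up to $-\rot(L_1)$ and
$-\rot(L_0)$, respectively. In Case~1 the cables are the stabilisations of a
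single one, with
\[ (\tb,\rot)=
\begin{cases}
(pq-p-q,\ 0) & \text{if } q>0,\\
(pq+mp+q,\ p\,\rot(L_1)) & \text{if } q<-mp.
\end{cases} \]
In Case~2 they are the stabilisations of the~$K_h$, for the various choices
of~$L_0$. Here $\tb(K_h)=pq$ and $\rot(K_h)=c\cdot e(T_{i-1})+\eps_ia$.
\end{rem}

\begin{ex}
Take $(p,q)=(3,-7)$, $\tb(L_1)=-5$ and $\rot(L_1)=0$. Then $i=3$, $a=2$ and
$b=1$. The first block consists of two plus and two minus signs, so the
heights are $1,2,3,4$. The cables $K_1,\ldots,K_4$ have $\tb=-21$ and
rotation numbers $-4,-2,2,4$. They satisfy
\[ S_+K_1\sim S_-K_2,\qquad S_+^2K_2\sim S_-^2K_3,\qquad
   S_+K_3\sim S_-K_4. \]
\end{ex}

\section{Torus knots and transverse links}

The theorem of~\cite{EH} that Legendrian torus knots in $S^3$ are determined
by their knot type and classical invariants was not used above, and it
follows from Theorem~\ref{thm:main}. Given two such knots, add to each a
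Legendrian core of the solid torus~$V_1$, and stabilise the two cores until
their invariants agree.

Suppose that $L_1=L_1'$ from the outset and that $\tb(L_1)=-1$. Then no
renumbering is needed in Lemma~\ref{lem:norm}. Indeed, for $p=1$ the bound
$\tb(L_2)\leq q$ follows from \eqref{eqn:benn} if $q<0$, and from
$\tb(L_2)<0$ if $q>0$. Our contactomorphism can then be chosen to be the
identity near~$L_1$. From this form of Theorem~\ref{thm:main}, Ding and
Geiges derive the classification of Legendrian torus knots in $J^1(S^1)$
\cite[Section~5]{DG}. That deduction, and their passage to transverse knots
and links \cite[Section~6]{DG}, apply as they stand.

\end{document}
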